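\documentclass[11pt,english]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{Comment on the Extended Second Law for Autonomous Maxwellian
Ratchets: Its Optimal Form}

\vspace{1cm}

\begin{center}
We find the least entropy increase of the tape that is compatible with a given
amount of work, over all finite--state ratchets and all correlated inputs.
For a tape of bits, it exceeds the value set by the extended second law
whenever the work is nonzero.
\end{center}

\vspace{1cm}

An information ratchet is a device with finitely many internal states that
rewrites a running tape, one symbol at a time, while exchanging energy with a
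heat bath and a work reservoir [1]. Let $W$ be the work it delivers per symbol,
in units of $kT$, and let $\Delta$ be the increase in the joint entropy of the
tape per symbol, in nats. The extended second law states that
\begin{equation}
W\le\Delta. \label{law}
\end{equation}
For correlated inputs, it is due to Merhav [2] in the case of a memoryless
device, and to Boyd, Mandal and Crutchfield [3] for finite--state ratchets.
Merhav's comment [4] and the reply [5] concern its scope, and its strength
relative to the bound given by single--symbol entropies. A tighter linear bound,
with entropies conditioned on the state of the ratchet, appears in [6] and [7].
Equality can be approached by long cascades of ratchets [6], [10], or by
external driving [7]. For a single autonomous ratchet, it is reported in [8] that
{\it ``finite-state, optimal ratchets are unable to reach these bounds,''} and it
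is shown there that memory is useless for i.i.d.\ bits. For correlated inputs,
memory does help [9]. To our knowledge, it has not been determined how close to
(\ref{law}) one can come when neither the memory nor the correlations are
restricted.

We answer this question. For an alphabet of size $K$, we prove that
$\Delta\ge G_K(W)$, where the convex function $G_K$ does not depend on the size
of the memory and cannot be replaced by a larger function. It satisfies
$G_K(W)=W$ if and only if $|W|\le\ln(K-1)$. For bits, the case debated in
[3]--[5], it follows that
\begin{equation}
\Delta\ge W+\kappa W^2\quad\mbox{if } W\ge0,\qquad\qquad
-W\ge|\Delta|+\kappa\Delta^2\quad\mbox{if }\Delta\le0, \label{bits}
\end{equation}
with the best possible constant
$\kappa=\min_{\theta>0}(\sinh\theta)/\theta^2\approx0.905$.

The statements and their proofs are arranged in eight comments.

\begin{enumerate}

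%------------------------------------------------------------------ 1
\item We use the model of [3], without assuming stationarity. The symbols take
values in $\{0,\ldots,K-1\}$, $K\ge2$, and the ratchet has $N$ states. The
initial state $X_1$ and the input $Y^n=(Y_1,\ldots,Y_n)$ have an arbitrary joint
distribution. In step $i$, the pair $Z_i=(X_i,Y_i)$ moves to
$Z_i'=(X_{i+1},Y_i')$ according to a fixed stochastic matrix $M$. Given $Z_i$,
this move is independent of the past and of the rest of the tape. We assume only
that $M(z,z')>0$ if and only if $M(z',z)>0$, and we put
\begin{equation}
W_n=\frac1n\sum_{i=1}^n\mathbb{E}\ln\frac{M(Z_i',Z_i)}{M(Z_i,Z_i')},\qquad
\Delta_n=\frac{H(Y_1',\ldots,Y_n')-H(Y^n)}{n}.
\end{equation}
Under detailed balance with energies $E(z)$, the logarithm equals
$E(Z_i')-E(Z_i)$, so $W_n$ is the heat converted into work per symbol, as in [6]
and [9]. By $(W,\Delta)$ we mean any finite limit point of $(W_n,\Delta_n)$.
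Throughout, $h$ is the binary entropy function, and
\[
L=\ln(K-1),\qquad \ell(s)=\ln(1+1/s),\qquad g(s)=(1+s)\ln(1+s)-s\ln s .
\]
Note that $g'=\ell$.

The extremal devices turn out to be the following {\it two--level ratchets},
which have no memory. Fix $0<a\le1$ and $0\le r\le1$. A nonzero symbol always
becomes $0$. The symbol $0$ becomes each nonzero symbol with probability
$a/(K-1)$, and otherwise stays. Detailed balance holds with the energy gap
$\ln[(K-1)/a]$. The input is i.i.d., each nonzero symbol having probability
$r/(K-1)$. The output is then of the same form, with $r'=a(1-r)$ in place of
$r$, and the work and the entropy increase are
\begin{equation}
w=(r'-r)\ln\frac{K-1}{a},\qquad \delta=h(r')-h(r)+(r'-r)L. \label{two}
\end{equation}
Define
\begin{equation}
C_K(\lambda)=\sup_{r,a}\,(w-\lambda\delta),\qquad
G_K(W)=\sup_{\lambda>0}\frac{W-C_K(\lambda)}{\lambda}. \label{CG}
\end{equation}
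Since $w$ is bounded above and $|\delta|\le\ln K$, the function $C_K$ is finite
and continuous.

{\bf Theorem 1.} {\it For every ratchet, every input, every $n$ and every
$\lambda>0$,
\begin{equation}
W_n-\lambda\Delta_n\le C_K(\lambda)+
\frac{\lambda\ln N+|1-\lambda|\ln(eKNn)}{n}. \label{main}
\end{equation}
Hence $\Delta\ge G_K(W)$, even if the ratchet changes with $n$, provided that
$\ln N=o(n)$.}

We shall see that $C_K(1)=0$, so (\ref{law}) is the case $\lambda=1$. The proof
occupies comments 2--4.

Another parametrization of (\ref{two}) will be needed. For $0<r<1$ and
$r'\ne r$, let $j=|r'-r|$, $v=\min\{r,r'\}/j$ and $u=(1-\max\{r,r'\})/j$. Then
$u\ge v>0$ and $j=1/(1+u+v)$. Every such pair $(u,v)$ arises once with $r'>r$
(an engine) and once with $r'<r$ (an eraser). Substitution gives
\begin{align}
&\mbox{engine:}& a&=\frac{1+v}{1+u},& w&=j\Bigl[L+\ln\frac{1+u}{1+v}\Bigr],&
\delta&=j[L+g(u)-g(v)], \label{eng}\\
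&\mbox{eraser:}& a&=\frac vu,& w&=-j\Bigl[L+\ln\frac uv\Bigr],&
\delta&=-j[L+g(u)-g(v)]. \label{era}
\end{align}

%------------------------------------------------------------------ 2
\item The problem reduces to a single step. The ideas of this reduction are
known [6], [7], [10]. It does not use the Markov chain condition of [4], which can
fail when the ratchet has hidden states [5].

For a distribution $p$ of the pair $z=(x,y)$, write $p'=pM$ and
\[
W(p)=\sum_{z,z'}p(z)M(z,z')\ln\frac{M(z',z)}{M(z,z')},\qquad
\Delta(p)=H(p')-H(p).
\]
Let $\epsilon(p)$ be the total variation distance between the $x$--marginals of
$p$ and $p'$. Take $I$ uniform on $\{1,\ldots,n\}$ and independent of everything
else, and let $p_n$ be the distribution of $Z_I$. Then $Z_I'$ has distribution
$p_nM$, and $W_n=W(p_n)$. The distributions of $X_I$ and $X_{I+1}$ differ by
$(P_{X_1}-P_{X_{n+1}})/n$, so $\epsilon(p_n)\le1/n$.

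Let $R=(I,Y_1',\ldots,Y_{I-1}',Y_{I+1},\ldots,Y_n)$. Since $R\to Z_I\to Z_I'$ is
a Markov chain, $H(R|Z_I)\le H(R|Z_I')$. Therefore
\begin{align}
\Delta(p_n)&\le H(Z_I',R)-H(Z_I,R)\nonumber\\
&=\frac1n\bigl[H(X_{n+1},Y_1',\ldots,Y_n')-H(X_1,Y^n)\bigr]
\le\Delta_n+\frac{\ln N}{n}, \label{red}
\end{align}
where the equality comes from conditioning on $I$ and telescoping. The function
$\epsilon\ln(eKN/\epsilon)$ increases on $[0,1]$. Theorem 1 will thus follow once
we show that for every $p$, with $\epsilon=\epsilon(p)$,
\begin{equation}
W(p)-\lambda\Delta(p)\le C_K(\lambda)+|1-\lambda|\,\epsilon\ln\frac{eKN}{\epsilon}.
\label{step}
\end{equation}

Inequality (\ref{step}) sharpens both of the bounds compared in [4]. Indeed,
(\ref{red}) compares $\Delta(p_n)$ with the joint entropy difference. The same
argument with $R=I$ gives $\Delta(p_n)\le\frac1n\sum_i[H(Z_i')-H(Z_i)]$. This is
the bound of [6], and for $N=1$ it is the single--symbol bound.

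%------------------------------------------------------------------ 3
\item The new ingredient is a lower bound on the irreversibility of one step.
Both sides of (\ref{step}) are continuous in $p$, so we may assume that $p>0$
everywhere. Then also $p'>0$, because every column of $M$ has a positive entry.
Let $J(z,z')=p(z)M(z,z')$ and
\[
D=\sum_{z,z'}J(z,z')\ln\frac{J(z,z')}{J(z',z)}.
\]
Call $z$ a {\it source} if $p(z)>p'(z)$ and a {\it sink} if $p(z)<p'(z)$. Denote
these sets by $\cA$ and $\cB$, and define on their union
\[
d(z)=|p(z)-p'(z)|,\qquad s(z)=\min\{p(z),p'(z)\}/d(z).
\]
We suppress the argument $z$. At a source, $p=d(1+s)$ and $p'=ds$. At a sink,
$p=ds$ and $p'=d(1+s)$. Put
\[
j=\sum_{\cA}d=\sum_{\cB}d\le1,\qquad b=\sum_{\cA}d\ln d-\sum_{\cB}d\ln d.
\]
Since $M(z,z')=J(z,z')/p(z)$, we have $W(p)=-D+\sum_z(p-p')\ln p$. Hence
\begin{align}
W(p)&=b-D+\sum_{\cA}d\ln(1+s)-\sum_{\cB}d\ln s, \label{Wid}\\
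\Delta(p)&=b+\sum_{\cA}d\,g(s)-\sum_{\cB}d\,g(s). \label{Did}
\end{align}
The states of the ratchet enter only through $b$, which is controlled as follows.

{\bf Lemma 1.} $|b|\le jL+\epsilon\ln(eKN/\epsilon)$.

{\it Proof.} Assume $j>0$. Let $U$ and $V$ have the distributions $d/j$ on $\cA$
and on $\cB$, respectively, so that $b=j[H(V)-H(U)]$. Their $x$--marginals are at
total variation distance $\gamma=\epsilon/j$. Couple $U$ and $V$ so that their
$x$--components differ with probability $\gamma$. When these components agree,
the symbols differ, because $\cA$ and $\cB$ are disjoint. As in Fano's
inequality, both $H(V|U)$ and $H(U|V)$ are then at most
$h(\gamma)+L+\gamma\ln(KN)$, and so is $|H(V)-H(U)|$. Finally,
$jh(\gamma)\le\epsilon\ln(e/\gamma)\le\epsilon\ln(e/\epsilon)$. \done

{\bf Lemma 2.} {\it Let $\chi_1$ and $\chi_2$ be nonnegative, nonincreasing and
convex on $(0,\infty)$, with $\chi_1+\chi_2=\ell$. Then}
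\[
D\ge\sum_{\cA}d\,\chi_1(s)+\sum_{\cB}d\,\chi_2(s).
\]

{\it Proof.} Draw an edge $f$ from $z$ to $z'$ whenever $J(z,z')>J(z',z)$, and put
$j_f=J(z,z')-J(z',z)$ and $s_f=J(z',z)/j_f>0$. Then
\[
D=\sum_fj_f\,\ell(s_f)=\sum_fj_f\,\chi_1(s_f)+\sum_fj_f\,\chi_2(s_f).
\]
Consider the edges that leave a source $z$. Their total current
$j_*=\sum j_f$ is at least the net outflow $d$. Their reverse fluxes all end at
$z$, so $\sum j_fs_f\le p'(z)=ds$. By convexity, and then by monotonicity and
nonnegativity,
\[
\sum j_f\,\chi_1(s_f)\ge j_*\,\chi_1\Bigl(\frac{\sum j_fs_f}{j_*}\Bigr)
\ge d\,\chi_1(s).
\]
Likewise, the edges that enter a sink $z$ carry a total current of at least $d$.
Their reverse fluxes all start at $z$, so $\sum j_fs_f\le p(z)=ds$, and these
edges contribute at least $d\,\chi_2(s)$ to the second sum. Every edge leaves
only one state and enters only one state, and the unused terms are nonnegative.
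\done

The quantity $D$ is familiar from discrete--time speed limits [11]. Lemma 2
bounds it state by state, and it leaves us free to divide the cost of an edge
between its two ends.

%------------------------------------------------------------------ 4
\item We now choose this division and prove (\ref{step}). By continuity, we may
assume that $\lambda\ne1$. Let $c=C_K(\lambda)$, $L_\lambda=|1-\lambda|L$, and
\[
\phi(s)=\begin{cases}\ln(1+s)-\lambda g(s),&\lambda<1,\\
\lambda g(s)-\ln s,&\lambda>1.\end{cases}
\]
Evaluating $w-\lambda\delta$ on (\ref{eng}) if $\lambda<1$, and on (\ref{era}) if
$\lambda>1$, we obtain
\begin{equation}
L_\lambda+\phi(u)-\phi(v)\le c\,(1+u+v)\qquad\mbox{for all }u\ge v>0. \label{uv}
\end{equation}
Letting $u=v\to0$ shows that $c\ge L_\lambda\ge0$.

In both cases, $\phi'(0+)=-\infty$ and $\phi'(\infty)=0$. Moreover,
\[
\phi''(s)=\frac{\lambda-(1-\lambda)s}{s(1+s)^2}\quad(\lambda<1),\qquad
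\phi''(s)=\frac{1-(\lambda-1)s}{s^2(1+s)}\quad(\lambda>1).
\]
Thus $\phi'$ increases strictly to a positive maximum and then decreases strictly
to zero. The equation $\phi'(s_0)=-c$ therefore has a unique solution, $\phi$ is
convex on $(0,s_0]$, and $s_0$ is the global minimizer of $\phi(s)+cs$. Let $m$
be the minimum value, and define
\[
\chi(s)=\begin{cases}\phi(s)+cs-m,&s\le s_0,\\0,&s\ge s_0.\end{cases}
\]
This function is continuously differentiable, convex, nonincreasing and
nonnegative. The formulas for $\phi''$ give
\[
\phi''(s)\le\frac{1+2s}{s^2(1+s)^2}=\ell''(s),
\]
so $\ell-\chi$ is convex as well. It tends to zero at infinity, and hence it is
also nonincreasing and nonnegative.

The function $\psi=\phi-\chi$ satisfies
\begin{equation}
m-cs\le\psi(s)\le m+c(1+s)-L_\lambda\qquad\mbox{for all }s>0. \label{psi}
\end{equation}
For $s\le s_0$, this holds because $\psi(s)=m-cs$ and $c\ge L_\lambda$. For
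$s\ge s_0$, we have $\psi=\phi$. The left inequality is then the definition of
$m$, and the right one is (\ref{uv}) with $u=s$ and $v=s_0$.

If $\lambda<1$, apply Lemma 2 with $(\chi_1,\chi_2)=(\chi,\ell-\chi)$, and set
$(\mathcal P,\mathcal Q)=(\cA,\cB)$. If $\lambda>1$, apply it with
$(\chi_1,\chi_2)=(\ell-\chi,\chi)$, and set $(\mathcal P,\mathcal Q)=(\cB,\cA)$.
Since $\ln s+\ell(s)=\ln(1+s)$, equations (\ref{Wid}) and (\ref{Did}) give, in
both cases,
\begin{align*}
W(p)-\lambda\Delta(p)
&\le(1-\lambda)b+\sum_{\mathcal P}d\,\psi(s)-\sum_{\mathcal Q}d\,\psi(s)\\
&\le(1-\lambda)b-jL_\lambda+
c\Bigl[\sum_{\mathcal P}d\,(1+s)+\sum_{\mathcal Q}d\,s\Bigr].
\end{align*}
The second line uses (\ref{psi}), and the terms in $m$ cancel because both sets
have total weight $j$. The bracket equals $\sum_{\cA\cup\cB}p$ if $\lambda<1$,
and $\sum_{\cA\cup\cB}p'$ if $\lambda>1$, so it is at most $1$. Lemma 1 now
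yields (\ref{step}), and Theorem 1 is proved. \done

%------------------------------------------------------------------ 5
\item Theorem 1 has a consequence in closed form, which contains (\ref{bits}).
Write $[t]_+=\max\{t,0\}$.

{\bf Theorem 2.} {\it If $\Delta\ge G_K(W)$, then
\begin{equation}
\Delta-W\ge\kappa\,\bigl[\max\{W,-\Delta\}-\ln(K-1)\bigr]_+^2. \label{quad}
\end{equation}
For $K=2$, the constant $\kappa$ cannot be increased, either for engines or for
erasers. For every $K$, $G_K(W)=W$ if and only if $|W|\le\ln(K-1)$.}

{\it Proof.} We first treat two--level ratchets. By continuity, it suffices to
consider (\ref{eng}) and (\ref{era}). Put $\theta=\ln[(1+u)/(1+v)]$ for an engine
and $\theta=g(u)-g(v)$ for an eraser. Since $j\le1$, we have
$[\max\{w,-\delta\}-L]_+\le j\theta$ in both cases. So it is enough to show that
\begin{equation}
\delta-w\ge j^2\sinh\theta. \label{sinh}
\end{equation}

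For an engine, let $t_1=1/(1+u)$ and $t_2=1/(1+v)$, with arithmetic mean $\bar t$
and harmonic mean $\tilde t\le\bar t$. The substitution $t=1/(1+s)$ gives
\[
\frac{\delta-w}{j}=u\ell(u)-v\ell(v)
=\int_{t_1}^{t_2}\frac{-\ln(1-t)-t}{t^2}\,dt
\ge\int_{t_1}^{t_2}\frac{dt}{2-t}\ge\frac{t_2-t_1}{2-\bar t}.
\]
The first inequality compares $\sum_{i\ge0}t^i/(i+2)$ with
$\sum_{i\ge0}t^i/2^{i+1}$, and the second is Jensen's. Since
$1/j=1/t_1+1/t_2-1$, we also have $j\sinh\theta=(t_2-t_1)/(2-\tilde t)$, and
(\ref{sinh}) follows.

For an eraser, $(\delta-w)/j=\zeta(v)-\zeta(u)$, where $\zeta(s)=(1+s)\ell(s)$.
Let
\[
\xi(s)=e^{g(s)-1}=\exp\int_s^{s+1}\ln t\,dt.
\]
This geometric mean lies between the harmonic and the arithmetic means over
$[s,s+1]$, that is, $1/\ell(s)\le\xi(s)\le s+\frac12$. Using $\xi'=\xi\ell$, we get
\[
-\zeta'=e^{\ell}-1-\ell\ge\frac{\ell^2}{2}\ge\frac{\ell}{2\xi}
=-\Bigl(\frac1{2\xi}\Bigr)'.
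\]
Hence
\[
\zeta(v)-\zeta(u)\ge\frac12\Bigl[\frac1{\xi(v)}-\frac1{\xi(u)}\Bigr]
=\frac{\sinh\theta}{\xi(u)+\xi(v)}\ge j\sinh\theta,
\]
which is (\ref{sinh}) again. In particular $w\le\delta$, with equality for $a=1$,
so $C_K(1)=0$.

Now let $\Gamma(W,\Delta)$ be the left side of (\ref{quad}) minus its right side.
This function is concave, and at any given point it has a supergradient
$(-\alpha,\beta)$ with $\alpha,\beta\ge1$. For every two--level ratchet,
\[
0\le\Gamma(w,\delta)\le\Gamma(W,\Delta)-\alpha(w-W)+\beta(\delta-\Delta).
\]
Put $\lambda=\beta/\alpha$ and take the supremum over $r$ and $a$. This gives
$\Gamma(W,\Delta)\ge\alpha[C_K(\lambda)-W+\lambda\Delta]$, which is nonnegative
if $\Delta\ge G_K(W)$.

For the constant, take $K=2$ and let $u,v\to\infty$ with $u/v\to e^{\theta_0}$,
where $\theta_0\approx1.915$ minimizes $(\sinh\theta)/\theta^2$. We have
$s\ell(s)=1-1/(2s)+O(s^{-2})$ and $\zeta(s)=1+1/(2s)+O(s^{-2})$. So for engines
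and erasers alike,
\begin{equation}
|w|\sim|\delta|\sim j\theta_0,\qquad \delta-w\sim j^2\sinh\theta_0. \label{small}
\end{equation}

Finally, $G_K(W)\ge W$ because $C_K(1)=0$, and (\ref{quad}) excludes equality
when $|W|>L$. The ratchets with $a=1$ have $w=\delta=(1-2r)L$, so equality holds
when $|W|\le L$. \done

Thus a ratchet on three or more symbols can deliver positive work without
dissipation, whereas a ratchet on bits cannot. On bits, the efficiency
$W/\Delta$ of an engine is at most $1/(1+\kappa W)$.

%------------------------------------------------------------------ 6
\item The function $G_K$ is optimal. The largest value of $w$ in (\ref{two}) is
$w_{\max}=\max_aa\ln[(K-1)/a]$. It equals $(K-1)/e$ for $K=2,3$, and $\ln(K-1)$
for $K\ge4$. Letting $\lambda\to0$ in (\ref{CG}) shows that $G_K(W)=\infty$ for
$W>w_{\max}$.

{\bf Theorem 3.} {\it For every $W<w_{\max}$, the infimum of $\Delta$ over all
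detailed--balance ratchets and stationary inputs that yield the work $W$ is
$G_K(W)$. For $K=2$ and every $W\le1/e$, the value $G_2(W)$ is attained by a
single two--level ratchet with an i.i.d.\ input.}

{\it Proof.} Consider a ratchet whose state never changes, and selects one of
finitely many two--level ratchets together with its input law. Its $W_n$ is the
corresponding average of the values $w$, and its $\Delta_n$ is within $(\ln N)/n$
of the average of the values $\delta$. So every point of the convex hull of the
points (\ref{two}) is achieved. Let $F(W)$ be the infimum of the second
coordinate over the points of this hull whose first coordinate is $W$. By
Theorem 1, $F\ge G_K$. The function $F$ is convex and bounded on
$(-\infty,w_{\max}]$, and hence nondecreasing. At $W<w_{\max}$, it has a
supporting line of some slope $\sigma\ge0$. If $\sigma>0$, then
$C_K(1/\sigma)\le W-F(W)/\sigma$, and so $G_K(W)\ge F(W)$. If $\sigma=0$, then
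$F(W)=\inf\delta$, and letting $\lambda\to\infty$ in (\ref{CG}) gives the same
conclusion.

Now let $K=2$ and $\lambda\ne1$. By (\ref{small}), $c=C_2(\lambda)>0$. Also,
\[
w-\lambda\delta\le a\ln(1/a)+\max_r\,[\lambda h(r)+r\ln a]
=a\ln(1/a)+\lambda\ln(1+a^{1/\lambda}),
\]
which tends to zero as $a\to0$, locally uniformly in $\lambda$. So the supremum
defining $c$ is attained, and the maximizers stay in a compact set as $\lambda$
varies locally.

A maximizer satisfies $\lambda\delta<w\le\delta$. It is therefore an engine if
$\lambda<1$ and an eraser if $\lambda>1$, with $a<1$, that is, with $u>v$. (For
an engine, we allow $v=0$ here.) It achieves equality in (\ref{uv}). Hence $v$ is
a local minimizer of $\phi(s)+cs$, so $v=s_0$. Similarly, $u$ is a local
maximizer of $\phi(s)-cs$, so $\phi'(u)=c$ and $\phi''(u)\le0$, which determines
$u$. The maximizer is thus unique, and it varies continuously with $\lambda$ on
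$(0,1)$ and on $(1,\infty)$. By (\ref{CG}), its point
$(w_\lambda,\delta_\lambda)$ lies on the graph of $G_2$.

As $\lambda\to0$, the maximizer tends to $(r,a)=(0,1/e)$, the unique maximizer of
$w$. As $\lambda\to\infty$, we have $\delta_\lambda\to-\ln2$, which forces
$r\to1/2$, $a\to0$ and $w_\lambda\to-\infty$. As $\lambda\to1$, we have
$\delta_\lambda-w_\lambda\le|1-\lambda|\ln2\to0$, so $w_\lambda\to0$ by
(\ref{quad}). Hence $w_\lambda$ takes every nonzero value below $1/e$. The value
$0$ is attained with $a=1$. The value $1/e$ is attained with $(r,a)=(0,1/e)$,
since $G_2(1/e)\ge\lim_{\lambda\to0}\delta_\lambda=h(1/e)$ by monotonicity.
\done

%------------------------------------------------------------------ 7
\item If only the input entropy rate $\bar H=\liminf_nH(Y^n)/n$ of a binary tape
is known, then (\ref{law}) gives $W\le\ln2-\bar H$. This too has an optimal form.
For $K=2$, define $\Psi$ on $[0,\ln2]$ by
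\[
\Psi(h(r))=\max_{0<a\le1}\,[a(1-r)-r]\ln\frac1a,\qquad 0\le r\le\tfrac12 .
\]

{\bf Theorem 4.} {\it For every fixed ratchet on bits and every input,
$\limsup_nW_n\le\Psi(\bar H)$. Equality is attained by an i.i.d.\ input and a
two--level ratchet. Moreover, $\Psi(\bar H)<\ln2-\bar H$ whenever
$\bar H<\ln2$.}

{\it Proof.} For $0<r<1/2$, the maximizer is $a=e^{-\theta}$, where
$\theta\in(0,1)$ solves $(1-\theta)e^{-\theta}=r/(1-r)$. This $\theta$ decreases
as $r$ increases. The derivative of the maximum with respect to $r$ is
$-\theta(1+e^{-\theta})$, and $h'(r)=\theta-\ln(1-\theta)$. Therefore
\[
\Psi'(h(r))=-\frac{1+e^{-\theta}}{2+\theta/2+\theta^2/3+\cdots}.
\]
This lies in $(-1,0)$ and decreases as $r$ increases. So $\Psi$ is concave and
decreasing, and the last assertion follows from $\Psi(\ln2)=0$. Attainment is
immediate from (\ref{two}).

For the bound, (\ref{Wid}) and Lemma 2 with $(\chi_1,\chi_2)=(0,\ell)$ give
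\begin{equation}
W(p)\le\sum_z[p(z)-p'(z)]\ln\max\{p(z),p'(z)\}, \label{max}
\end{equation}
and by continuity this holds for every $p$. Take a subsequence along which $W_n$
tends to its upper limit and $p_n$ tends to some $p$. Then $p$ and $p'$ have the
same $x$--marginal $\mu$. For each $x$ with $\mu(x)>0$, choose a symbol whose
conditional probability $r_x'$ under $p'$ is at least its conditional probability
$r_x$ under $p$. If $r_x'=r_x$, the state $x$ contributes nothing to (\ref{max}).
Otherwise it contributes
\[
\mu(x)\,(r_x'-r_x)\ln\frac{1-r_x}{r_x'}.
\]
This is nonpositive if $r_x'\ge1-r_x$. If $r_x'<1-r_x$, then $r_x<1/2$, and it is
$\mu(x)$ times the work (\ref{two}) with $r=r_x$ and $a=r_x'/(1-r_x)$. In every
case, it is at most $\mu(x)\Psi(h(r_x))$. By concavity,
$W(p)\le\Psi\bigl(\sum_x\mu(x)h(r_x)\bigr)$.

The argument of $\Psi$ is the limit of $H(Y_I|X_I)$ along the subsequence. Given
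$(X_1,Y^{i-1})$, the state $X_i$ is independent of $Y_i$. Hence
\[
H(Y_I|X_I)\ge\frac1n\sum_{i=1}^nH(Y_i|X_1,Y^{i-1})\ge\frac{H(Y^n)-\ln N}{n},
\]
and the monotonicity of $\Psi$ completes the proof. \done

So, at a given entropy rate, correlated bits are never a better fuel than
independent ones. The i.i.d.\ case of Theorem 4 is due to [8]. The passage from a
concave function of the entropy to a bound for general sources is modeled on
Mrs.\ Gerber's lemma [12].

%------------------------------------------------------------------ 8
\item We close with the scope of these results and their relation to other
bounds.

The bounds also cover a jump process that runs within each interval, obeys local
detailed balance, and has rates that are constant, as in [1], or symmetric in
time. If $Q$ is the heat absorbed along a path, then pairing each path with its
reversal gives $\mathbb{E}\{e^Q\,|\,z,z'\}=M(z',z)/M(z,z')$. By Jensen's
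inequality, the mean heat per symbol is at most $W_n$. This observation is taken
from Riechers {\it et al.} [13], who use it to bound the dissipation of a
prescribed logical operation.

For constant rates with detailed balance, as in [2], [6] and [10], we do not
claim that Theorem 1 is tight. On that subclass, Shiraishi and Saito [14] proved
that $\Delta(p)-W(p)$ is at least the divergence $\sum_zp\ln(p/p')$. A bound of
this type for one particular tape machine is given in [15]. That inequality fails
for general $M$, since the ratchet with $K=2$ and $a=1$ changes $p$ without
dissipation. It does not cover the ratchets constructed in [3] either, as their
matrix has a zero diagonal. Lemma 2 takes its place in the general case.

A correction to Landauer's bound that is quadratic in the entropy change also
appears in [16]. There it is caused by a finite bath, and it vanishes as the bath
grows. The correction in (\ref{bits}) persists for an ideal bath and for any
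amount of memory.

For a cascade of $q$ ratchets on bits, the entropy increases of the stages add
up. By the convexity of $G_2$, a total work $W\ge0$ requires
\[
\Delta\ge q\,G_2(W/q)\ge W+\kappa W^2/q .
\]
Hence the loss of order $1/q$ found in [6] for long cascades cannot be reduced in
order by memory or by correlations.

Our results do not apply to driving that is asymmetric in time, for which
(\ref{law}) can be approached [7]. They also leave open the largest work that can
be drawn from a {\it given} correlated source, and the best bound when the input
and output entropy rates are prescribed separately.

\end{enumerate}

\section*{References}

\noindent[1] D.~Mandal and C.~Jarzynski, ``Work and information processing in a
solvable model of Maxwell's demon,'' {\it Proc.\ Natl.\ Acad.\ Sci.\ USA},
vol.~109, pp.~11641--11645, 2012.

\smallskip\noindent[2] N.~Merhav, ``Sequence complexity and work extraction,''
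{\it J.\ Stat.\ Mech.}, P06037, 2015.

\smallskip\noindent[3] A.~B.~Boyd, D.~Mandal and J.~P.~Crutchfield, ``Identifying
functional thermodynamics in autonomous Maxwellian ratchets,''
{\it New J.\ Phys.}, vol.~18, 023049, 2016. arXiv:1507.01537.

\smallskip\noindent[4] N.~Merhav, ``Comment on `Identifying functional
thermodynamics in autonomous Maxwellian ratchets','' arXiv preprint, August 2015.

\smallskip\noindent[5] D.~Mandal, A.~B.~Boyd and J.~P.~Crutchfield, ``Memoryless
thermodynamics? A reply,'' arXiv:1508.03311, 2015.

\smallskip\noindent[6] N.~Merhav, ``Relations between work and entropy production
for general information--driven, finite--state engines,'' {\it J.\ Stat.\ Mech.},
023207, 2017. arXiv:1611.01965.

\smallskip\noindent[7] A.~B.~Boyd, D.~Mandal and J.~P.~Crutchfield,
``Thermodynamics of modularity: structural costs beyond the Landauer bound,''
{\it Phys.\ Rev.\ X}, vol.~8, 031036, 2018. arXiv:1708.03030.

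\smallskip\noindent[8] A.~B.~Boyd, D.~Mandal and J.~P.~Crutchfield, ``Leveraging
environmental correlations: the thermodynamics of requisite variety,''
{\it J.\ Stat.\ Phys.}, vol.~167, pp.~1555--1585, 2017. arXiv:1609.05353.

\smallskip\noindent[9] A.~B.~Boyd, D.~Mandal and J.~P.~Crutchfield,
``Correlation--powered information engines and the thermodynamics of
self--correction,'' {\it Phys.\ Rev.\ E}, vol.~95, 012152, 2017. arXiv:1606.08506.

\smallskip\noindent[10] N.~Merhav, ``Universal work extraction from individual
sequences by finite--state information engines,'' arXiv:2611.33984, 2026.

\smallskip\noindent[11] S.~Lee, J.~S.~Lee and J.-M.~Park, ``Discrete--time
thermodynamic speed limit,'' arXiv:2406.17966, 2024.

\smallskip\noindent[12] A.~D.~Wyner and J.~Ziv, ``A theorem on the entropy of
certain binary sequences and applications: Part I,'' {\it IEEE Trans.\ Inform.\
Theory}, vol.~19, pp.~769--772, 1973.

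\smallskip\noindent[13] P.~M.~Riechers, A.~B.~Boyd, G.~W.~Wimsatt and
J.~P.~Crutchfield, ``Balancing error and dissipation in computing,''
{\it Phys.\ Rev.\ Research}, vol.~2, 033524, 2020. arXiv:1909.06650.

\smallskip\noindent[14] N.~Shiraishi and K.~Saito, ``Information--theoretical
bound of the irreversibility in thermal relaxation processes,''
{\it Phys.\ Rev.\ Lett.}, vol.~123, 110603, 2019. arXiv:1902.04857.

\smallskip\noindent[15] W.~Chen, M.~Chen and Y.-H.~Ma, ``Finite--time
thermodynamics of an autonomous information machine,'' arXiv:2604.15953, 2026.

\smallskip\noindent[16] D.~Reeb and M.~M.~Wolf, ``An improved Landauer principle
with finite--size corrections,'' {\it New J.\ Phys.}, vol.~16, 103011, 2014.
arXiv:1306.4352.

\end{document}
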